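\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Invariant tori for the adiabatic piston}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A piston of mass $M$ separates two gases, each of finitely many particles, which have equal pressures and unequal temperatures. The motion of the piston is expected to equalize the temperatures, but the known theorems follow it only for times of order $\sqrt M$. This paper shows that the expectation fails for a class of real-analytic wall potentials that includes all inverse powers. Suppose the gases are ideal and the piston is released close to rest and close to a stable mechanical equilibrium. Then, with probability tending to $1$ as $M\to\infty$, the motion lies on a KAM torus and both temperatures stay near their initial values for all time. A positive-measure set of such motions survives analytic interactions whose strength is small but independent of $M$. The results hold for any number of particles in any dimension. The proof builds on Butler's normal form for thermostated integrable hamiltonians.
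\end{abstract}

\maketitle

\section{Introduction}

Two bodies that exchange energy are supposed to reach a common temperature. The adiabatic piston is one of the simplest mechanical tests of this principle. A container is divided by a heavy movable wall with no internal degrees of freedom, and the gases on its two sides have the same pressure but different temperatures. Equilibrium thermodynamics does not determine the final state of such a system~\cite{Callen}. Feynman argued that the jiggling of the piston conducts heat until the temperatures agree~\cite{Feynman}, and kinetic theory predicts that this takes a time proportional to the mass $M$ of the piston~\cite{GPL}. Lieb included the piston in his list of open problems in statistical mechanics~\cite{Lieb}.

This paper answers the question for finitely many particles, soft analytic walls and a heavy piston. The answer is negative: most motions of an ideal gas that begin near mechanical equilibrium are quasi-periodic, and the temperatures never equalize.

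\subsection{Piston mechanics}

The container is a rectangular box in $\R^d$, $d\ge1$, whose first side is $(0,1)$. The piston is perpendicular to this side and has position $X\in(0,1)$ and momentum $P$. There are $N_-\ge1$ particles of unit mass to its left and $N_+\ge1$ to its right. List their $n=d(N_-+N_+)$ coordinates as $q_1,\dots,q_n$. Each $q_i$ ranges over an interval $(b_i,b_i+\ell_i)$. This interval is $(0,X)$ or $(X,1)$ for the \emph{longitudinal} coordinates, and is independent of $X$ for the \emph{transverse} ones. Each wall repels with a potential $V$, so the hamiltonian is
\begin{equation}\label{eq:H}
\bH=\frac{P^2}{2M}+\sum_{i=1}^n\Big[\frac{p_i^2}{2}+V(q_i-b_i)+V(b_i+\ell_i-q_i)\Big]+\eta W(q,X).
\end{equation}
The interaction $W$ is any bounded real-analytic function, for example a sum of Gaussian pair potentials. The gas is \emph{ideal} when $\eta=0$. Assume that
\begin{enumerate}
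\item[H1.] $V$ is real-analytic on $(0,\infty)$ and $(-1)^kV^{(k)}>0$ for $k=1,\dots,4$;
\item[H2.] $V(x)=x^{-a}v(x)$, where $a>0$ and $v$ is analytic and positive at $0$.
\end{enumerate}
The inverse powers $x^{-a}$ and the Yukawa potential $e^{-x}/x$ are examples.

If $\eta=0$ and the piston is clamped, each $q_i$ is an oscillator with action $I_i>0$ and energy $E(I_i,\ell_i)$. Put
\begin{equation}\label{eq:U}
U(I,X)=\sum_{i=1}^nE(I_i,\ell_i(X)).
\end{equation}
The mean force on the clamped piston is $-U_X$. A point $(I,X)$ with $U_X=0$ is a \emph{mechanical equilibrium}, and it is \emph{stable} if $U_{XX}>0$. The \emph{temperature} of a chamber along a motion is the time average of $p_i^2$, averaged over the coordinates in that chamber. For the clamped ideal gas, denote the two temperatures by $T_\pm(I,X)$. Almost every $I$ admits a stable equilibrium, and the ratios $T_-/T_+$ at stable equilibria are dense in $(0,\infty)$ (Proposition~\ref{prop:nondeg}).

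\subsection{KAM tori}

The rigorous theory of a piston with finitely many particles rests on averaging. Its main result is due to Neishtadt \& Sinai~\cite{NS} for hard walls, and to Wright~\cite{W1} for hard and for short-range soft walls.

\begin{theorem}[Neishtadt \& Sinai; Wright]\label{thm:NSW}
For a one-dimensional ideal gas, initial data in a compact set and times $O(\sqrt M)$, the actions change by $O(M^{-1/2})$, and $X$ is within $O(M^{-1/2})$ of a solution of $M\ddot X=-U_X(I,X)$.
\end{theorem}

Wright~\cite{W2} treats ergodic chambers in two and three dimensions on the same time scale. Chernov, Lebowitz \& Sinai~\cite{CLS} treat a limit in which the number of particles grows with $M$. Shah, Turaev, Gelfreich \& Rom-Kedar~\cite{STGR} argue that a non-ergodic fast subsystem can speed up equilibration. None of these works decides whether the temperatures in~\eqref{eq:H} eventually agree. Arnol'd's theorem on the perpetual conservation of an adiabatic invariant~\cite{Arnold} concerns a single fast frequency. The piston has at least two, and it sweeps them through resonances as it moves.

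\subsubsection{Ideal gases}

Let $I\mapsto(I,X_*(I))$ be a continuous branch of stable equilibria over an open set, and let $D$ be a compact subset of that set with positive measure. Let $\cU(r)$ be the set of states with
\[
I\in D,\qquad |X-X_*(I)|\le r,\qquad |P|\le r\sqrt M .
\]
These are the states in which the piston is released at rest between equal pressures, to accuracy $r$. The main result is:

\begin{theorem}\label{thm:ideal}
Assume H1, H2 and $\eta=0$. For all $b,\delta>0$ there is an $M_0$ with the following property. If $M\ge M_0$ and
\[
M^{-b}\le r\le(\log M)^{-4n-5},
\]
then a subset of $\cU(r)$ of relative Liouville measure at least $1-\delta$ lies on invariant Lagrangian tori with Diophantine linear flow. Each motion that starts in this subset satisfies
\[
|I(t)-I(0)|+|X(t)-X(0)|+\frac{|P(t)|}{\sqrt M}\le\frac1{\log M}\qquad\text{for all }t\in\R,
\]
and its temperatures are within $1/\log M$ of $T_\pm(I(0),X(0))$.
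\end{theorem}

There is no genericity assumption on $V$ and no restriction on the temperatures.

\subsubsection{Interacting gases}

The phenomenon does not depend on exact integrability of the clamped gas.

\begin{theorem}\label{thm:inter}
Assume H1 and H2. For almost every stable equilibrium $(I^\circ,X^\circ)$ and every $\delta>0$ there are $\eta_0,M_0>0$ with the following property. If $|\eta|\le\eta_0$ and $M\ge M_0$, then $\bH$ has a positive-measure set of invariant Lagrangian tori on which
\[
|I-I^\circ|+|X-X^\circ|+|P|/\sqrt M\le\delta,
\]
and on which the temperatures are within $\delta$ of $T_\pm(I^\circ,X^\circ)$.
\end{theorem}

\begin{corollary}\label{cor:ratio}
Let $\theta,\delta>0$. If $|\eta|$ is small enough and $M$ is large enough, then a positive-measure set of motions have a temperature ratio within $\delta$ of $\theta$. In particular, the flow of $\bH$ fails to be ergodic on a positive-measure set of energy levels.
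\end{corollary}

\begin{remark}
The underlying idea is Butler's~\cite{Butler}. He observes that a Nos\'e thermostat moves an integrable hamiltonian within a family of integrable hamiltonians. He lifts the action-angle variables of that family to the extended phase space, expands about the set where the mean force on the thermostat vanishes, and applies properly degenerate KAM theory. Here the piston takes the place of the thermostat, and mechanical equilibrium that of thermostatic equilibrium.

Butler obtains positive measure under a non-degeneracy hypothesis. To obtain almost full measure, and to allow a non-integrable gas, I insert Neishtadt's averaging scheme~\cite{Nei} before the KAM step. Morbidelli \& Giorgilli~\cite{MG} use a similar combination near a Diophantine torus. Non-degeneracy is proved for every admissible wall, by showing that the equilibria form a connected set which reaches the hard-wall limit.
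\end{remark}

\subsection{Outline}

In \S\ref{sec:int}, the action-angle variables of the clamped gas are lifted to the full system. In \S\ref{sec:eq}, the non-degeneracy condition is defined. A general theorem on hamiltonians coupled to a heavy piston is proved in \S\ref{sec:heavy}, and \S\ref{sec:gas} applies it to prove the results above. The two KAM theorems that are used are stated in \S\ref{sec:kam}.

\section{Integrable Hamiltonians}\label{sec:int}

Throughout, $\T=\R/2\pi\Z$, $|\cdot|$ is the maximum norm, and $\eps=M^{-1/2}$.

By H1 and H2, the potential $V(x)+V(\ell-x)$ is a strictly convex well on $(0,\ell)$ that is infinite at both ends. Its oscillations therefore have action-angle variables, real-analytic also in $\ell$, with $I=\frac1{2\pi}\oint p\,\dd q\in(0,\infty)$ and frequency $E_I>0$. If $\langle\cdot\rangle$ is the average over an oscillation, then
\begin{equation}\label{eq:means}
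\langle p^2\rangle=IE_I,\qquad \bar F(I,\ell):=\langle-V'(\ell-x)\rangle=-E_\ell .
\end{equation}
The first identity is the definition of $I$ divided by the period; it is the orbit mean temperature formula of~\cite{Butler}. The second follows by differentiating the action integral in $E$ and in $\ell$.

Let $(q,p)=\Phi_X(\varphi,I)$ be the resulting action-angle variables of the clamped ideal gas. The next proposition is the first step of Butler's normal form.

\begin{proposition}\label{prop:lift}
There is a real-analytic function $S(\varphi,I,X)$ such that, in the coordinates $(\varphi,I,X,w)$ with $w=\eps(P+S)$, the symplectic form is $\dd I\wedge\dd\varphi+\eps^{-1}\dd w\wedge\dd X$ and
\begin{equation}\label{eq:lifted}
\bH=U(I,X)+\eta\widetilde W(\varphi,I,X)+\tfrac12(w-\eps S)^2 .
\end{equation}
Here $\widetilde W$ is $W$ in the new coordinates. The functions $S$ and $\widetilde W$ do not depend on $M$.
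\end{proposition}

\begin{proof}
For fixed $X$, the form $\Phi_X^*(p\cdot\dd q)-I\cdot\dd\varphi$ is closed, and its periods vanish by the definition of $I$. So it has a primitive $\Xi(\varphi,I,X)$, which is analytic in $X$ when normalized to vanish at a base point. When $X$ is allowed to vary,
\[
p\cdot\dd q=I\cdot\dd\varphi+\dd\Xi+S\,\dd X
\]
for some analytic $S$. Hence $p\cdot\dd q+P\,\dd X$ and $I\cdot\dd\varphi+(P+S)\,\dd X$ differ by an exact form.
\end{proof}

\section{Mechanical Equilibria}\label{sec:eq}

Let $U(y,x)$, with $y\in\R^n$ and $x\in\R$, be real-analytic near a point where $U_x=0$ and $U_{xx}>0$. Let $x_*(y)$ be the branch of minima through this point. Along the branch, put
\begin{equation}\label{eq:coeffs}
\bar G(y)=U(y,x_*(y)),\qquad \alpha=\sqrt{U_{xx}},\qquad
\beta=\frac{U_{xxxx}}{8\alpha^2}-\frac{5U_{xxx}^2}{24\alpha^4}.
\end{equation}
Let $2\pi J$ be the area enclosed by an orbit of $\frac12w^2+U(y,x)$ in the $(x,w)$-plane. By the classical formula for an anharmonic oscillator, the energy of this orbit is
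\begin{equation}\label{eq:h}
h(y,J)=\bar G(y)+\alpha(y)J+\tfrac12\beta(y)J^2+O(J^3).
\end{equation}

\begin{definition}\label{def:nondeg}
The \emph{torsion} of a stable equilibrium is the Hessian determinant of $h$ at $J=0$,
\[
\Delta=\det\begin{pmatrix}\bar G_{yy}&\alpha_y\\ \alpha_y^{\mathsf T}&\beta\end{pmatrix}.
\]
The equilibrium is \emph{non-degenerate} if $\Delta\ne0$ and $\det\bar G_{yy}\ne0$.
\end{definition}

\begin{remark}\label{rem:poly}
One has $\partial_yx_*=-U_{xy}/U_{xx}$ and $\alpha_y=(\alpha^2)_y/2\alpha$, and $\alpha_y$ enters $\Delta$ quadratically. So $\Delta$ and $\det\bar G_{yy}$ are polynomials in the derivatives of $U$ of order at most $4$, divided by powers of $U_{xx}$.
\end{remark}

\section{Hamiltonians Coupled to a Heavy Piston}\label{sec:heavy}

This section concerns hamiltonians of the form
\begin{equation}\label{eq:model}
\bH=U(y,x)+R(\varphi,y,x)+\tfrac12\big(w-\eps S(\varphi,y,x)\big)^2,\qquad\varphi\in\T^n,
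\end{equation}
with symplectic form $\dd y\wedge\dd\varphi+\eps^{-1}\dd w\wedge\dd x$. Measure means $\dd\varphi\,\dd y\,\dd x\,\dd w$, which is $\eps$ times the Liouville measure. Assume that, for some $\Lambda\ge1$:
\begin{enumerate}
\item[A1.] $U,R,S$ are real-analytic. On the complex domain $|\mathrm{Im}\,\varphi|,|y|,|x|<1/\Lambda$ they are holomorphic and bounded by $\Lambda$, and $|R|\le\Lambda(|y|+|x|)^5$.
\item[A2.] $\omega=U_y(0)$ satisfies $|k\cdot\omega|\ge\Lambda^{-1}|k|^{-n}$ for all $k\in\Z^n\setminus\{0\}$.
\item[A3.] $U_x(0)=0$, $U_{xx}(0)\ge1/\Lambda$ and $|\Delta(0)|\ge1/\Lambda$.
\end{enumerate}
Unless stated otherwise, constants in this section depend only on $n$ and $\Lambda$, and $M$ is large. Set
\[
\rho=(\log M)^{-4n-4},\qquad m=\big\lceil(\log M)^{3/2}\big\rceil .
\]
Then $\eps\le\rho^5$ and $m^{2n+2}\rho\to0$, while $2^{-m}$ decays faster than every power of $M$. Define the complex domains
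\[
\cD_\sigma=\{\,|\mathrm{Im}\,\varphi|<\sigma/\Lambda,\ \ |y|,|x|,|w|<\sigma\rho\,\}.
\]

\subsection{A normal form}

\begin{lemma}\label{lem:avg}
There is a real-analytic symplectic embedding $\Psi:\cD_{1/2}\to\cD_1$, which moves $(y,x,w)$ by $O(\rho^4)$, such that on $\cD_{1/2}$
\[
\bH\circ\Psi=U(y,x)+\tfrac12w^2+g(y,x,w)+f(\varphi,y,x,w),\qquad|g|\le C\rho^5,\quad|f|\le2^{-m}.
\]
The image under $\Psi$ of the real part of $\cD_{1/2}$ contains the real part of $\cD_{1/4}$.
\end{lemma}

\begin{proof}
Put $\delta=1/(8m)$, and let $\|\cdot\|_\sigma$ be the supremum on $\cD_\sigma$. The Poisson bracket is
\[
\{A,B\}=A_\varphi\cdot B_y-A_y\cdot B_\varphi+\eps(A_xB_w-A_wB_x).
\]
Since $\eps\le\rho$, Cauchy's estimates give
\begin{equation}\label{eq:bracket}
\|\{A,B\}\|_{\sigma-\delta}\le C\delta^{-2}\rho^{-1}\|A\|_\sigma\|B\|_\sigma .
\end{equation}
Write $\bH=U(0)+\omega\cdot y+g_0+f_0$, where
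\[
g_0=U-U(0)-\omega\cdot y+\tfrac12w^2,\qquad f_0=R-\eps wS+\tfrac12\eps^2S^2 .
\]
Since $U_x(0)=0$, one has $\|g_0\|_1\le C\rho^2$. Also $\|f_0\|_1\le C\rho^5$.

Let $\sigma_j=1-4j\delta$. Suppose that after $j<m$ steps the hamiltonian is $U(0)+\omega\cdot y+g_j+f_j$ on $\cD_{\sigma_j}$, where $g_j$ is independent of $\varphi$ and
\[
\|f_j\|_{\sigma_j}\le2^{-j}\|f_0\|_1,\qquad\|g_j-g_0\|_{\sigma_j}\le(2-2^{1-j})\|f_0\|_1 .
\]
Let $\bar f_j$ be the average of $f_j$ over $\varphi$. Solve $\omega\cdot\chi_\varphi=f_j-\bar f_j$ by Fourier series. By A2,
\[
\|\chi\|_{\sigma_j-\delta}\le C\delta^{-2n}\|f_j\|_{\sigma_j}.
\]
On $\cD_{\sigma_j-2\delta}$, the $\varphi$-component of the hamiltonian vector field of $\chi$ is $O(2^{-j}\delta^{-2n-1}\rho^4)=o(2^{-j}\delta\rho^3)$. Its other components are $o(2^{-j}\delta\rho^4)$. So its flow $\phi^t$ maps $\cD_{\sigma_{j+1}}$ into $\cD_{\sigma_j-3\delta}$ for $|t|\le1$.

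Since $\{\omega\cdot y,\chi\}=\bar f_j-f_j$, Taylor's formula shows that $\phi^1$ transforms the hamiltonian into one of the same form, with
\[
g_{j+1}=g_j+\bar f_j,\qquad f_{j+1}=\int_0^1\{g_j+(1-t)\bar f_j+tf_j,\ \chi\}\circ\phi^t\,\dd t .
\]
By~\eqref{eq:bracket},
\[
\|f_{j+1}\|_{\sigma_{j+1}}\le C\delta^{-2n-2}\rho\,\|f_j\|_{\sigma_j}\le\tfrac12\|f_j\|_{\sigma_j}.
\]
This completes the induction. Let $\Psi$ be the composition of the $m$ time-one maps, and put $g=g_m-g_0$ and $f=f_m$. The displacements sum to $O(\rho^4)$. The same bounds for the backward flows give the last claim.
\end{proof}

\subsection{The oscillations of the piston}

The next lemma is the area-preserving Morse lemma of Vey~\cite{Vey}. A proof is included because uniformity is needed.

\begin{lemma}\label{lem:morse}
Let $Q(Y,\zeta)$ be a real quadratic form on $\R^n\times\R^2$ that is positive definite in $\zeta$. There are $c_1,c_2,c_3>0$, with $2c_2<c_1<1/2$, that depend only on bounds for $Q$ and $Q_{\zeta\zeta}^{-1}$ and have the following property. Let $G$ be holomorphic on $|Y|,|\zeta|<1/2$, with $|G-Q|\le c_3$. Then there are uniformly bounded holomorphic maps $\psi(Y,u,v)$ and $\Gamma(Y,J)$, defined for $|Y|,|u|,|v|<c_1$ and $|J|<c_1^2$, such that:
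\begin{enumerate}
\item $\psi(Y,\cdot)$ is an area-preserving embedding into $|\zeta|<1/2$, and
\[
G(Y,\psi(Y,u,v))=\Gamma\big(Y,\tfrac12(u^2+v^2)\big);
\]
\item $\psi$ and $\Gamma$ depend holomorphically on any parameter on which $G$ does;
\item if $G$ is real, so are $\psi$ and $\Gamma$, and every real $(Y,\zeta)$ with $|Y|,|\zeta|\le c_2$ has $\zeta=\psi(Y,u,v)$ for a real $(u,v)$ with $\frac12(u^2+v^2)\le c_1^2/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locate the critical point of $G(Y,\cdot)$ by the implicit function theorem. Expand about it with Taylor's integral remainder and complete the squares. This gives coordinates $(\tilde u,\tilde v)$ in which $G=G_c(Y)+j$, where $j=\frac12(\tilde u^2+\tilde v^2)$. The area form becomes $\mu(Y,\tilde u,\tilde v)$ times the standard one, with $\mu$ close to a positive constant.

Let $\mathcal R_t$ be the rotation that adds $t$ to the polar angle $\vartheta$. Let $\bar\mu(Y,j)$ be the average of $\mu$ over these rotations, and put
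\[
J=\int_0^j\bar\mu\,\dd j,\qquad \tau=\frac1{2\pi}\int_0^{2\pi}t\,\Big(\frac\mu{\bar\mu}-1\Big)\circ\mathcal R_t\,\dd t .
\]
Then $\partial_\vartheta\tau=\mu/\bar\mu-1$, so $\dd J\wedge\dd(\vartheta+\tau)=\mu\,\dd j\wedge\dd\vartheta$. Hence $(u,v)=\sqrt{J/j}\;\mathcal R_\tau(\tilde u,\tilde v)$ are holomorphic area-preserving coordinates in which $G$ is a function of $Y$ and $J$.

For $G=Q$ all of these changes of variable are linear. For $c_3$ small they are close to those linear maps on fixed polydiscs. Each of them respects reality and holomorphic dependence on parameters. The claims follow by taking $c_1$, then $c_2$, then $c_3$ small.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Assume A1--A3. There is a $c=c(n,\Lambda)>0$ such that the following holds for every $b>0$ and all $M\ge M_0(n,\Lambda,b)$. Except for a set of measure at most $M^{-b}$, the real box
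\[
\mathcal B=\T^n\times\{|y|,|x|,|w|\le c\rho\}
\]
is covered by invariant Lagrangian tori of~\eqref{eq:model} with Diophantine linear flow. These tori lie in $\{|y|,|x|,|w|<\rho\}$.

If $A(\varphi,y,x)$ is real-analytic and bounded on the domain in A1, then its time average on each of these tori is within $C\rho\sup|A|$ of the mean of $A(\cdot,0,0)$ over $\T^n$.
\end{theorem}

\begin{proof}
\emph{Step 1: the integrable part.} Apply Lemma~\ref{lem:avg}. Write $y=\rho Y$ and $(x,w)=\rho\zeta$, and for complex $t$ put
\[
G^t(Y,\zeta)=\rho^{-2}\big[U(y,x)-U(0)-\omega\cdot y+\tfrac12w^2+t\,g(y,x,w)\big].
\]
Let $Q$ be the quadratic Taylor term of $U+\frac12w^2$ at $0$. On $|Y|,|\zeta|<1/2$ one has $|G^t-Q|\le C\rho+C|t|\rho^3$. So Lemma~\ref{lem:morse} applies for $|t|\le c'\rho^{-3}$, where $c'>0$ is a constant. It gives maps $\psi^t,\Gamma^t$ that are bounded and holomorphic in $t$. By the Schwarz lemma, $|\Gamma^1-\Gamma^0|\le C\rho^3$. Define
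\[
h^t(y,J)=U(0)+\omega\cdot y+\rho^2\,\Gamma^t(y/\rho,J/\rho^2).
\]
For real orbits, $2\pi J$ is the enclosed area. So $h^0$ is the function $h$ of~\eqref{eq:h}. By Lemma~\ref{lem:morse}, applied with a small constant in place of $\rho$, the function $h$ is holomorphic and bounded on a fixed neighbourhood of $0$. Moreover, $|h^1-h|\le C\rho^5$ for $|y|<c_1\rho$ and $|J|<c_1^2\rho^2$. Cauchy's estimates now give
\begin{equation}\label{eq:hess}
\operatorname{Hess}h^1(y,J)=\operatorname{Hess}h(0,0)+O(\rho)
\qquad\text{for }|y|\le\tfrac34c_1\rho,\quad|J|\le\tfrac12c_1^2\rho^2 .
\end{equation}

\emph{Step 2: action-angle variables.} Substitute $(x,w)=\rho\,\psi^1(y/\rho,u/\rho,v/\rho)$. For fixed $y$ this preserves area. So, as in Proposition~\ref{prop:lift},
\[
w\,\dd x=v\,\dd u+\dd\Xi+B\cdot\dd y
\]
with holomorphic $\Xi(y,u,v)=O(\rho^2)$. On $|y|,|u|,|v|\le\frac34c_1\rho$, the vector $B$ is $O(\rho)$ and its first derivatives are $O(1)$. Put
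\[
\hat\varphi=\varphi-\eps^{-1}B,\qquad u=\sqrt{2J}\sin\vartheta,\qquad v=\sqrt{2J}\cos\vartheta,\qquad K=J/\eps .
\]
The symplectic form becomes $\dd y\wedge\dd\hat\varphi+\dd K\wedge\dd\vartheta$, and the hamiltonian becomes $h^1(y,\eps K)+f$. Consider the real set of actions
\[
\mathcal A=\{\,|y|\le c_2\rho,\quad M^{-b-1}\le\eps K\le c_1^2\rho^2/8\,\}.
\]

The shift $\eps^{-1}B$ is large, so a thin complex neighbourhood must be used. Let $r_0=s=M^{-b-3}$. Take $(y,K)$ within $r_0$ of $\mathcal A$, and angles with imaginary parts less than $s$. Then $(y,u,v)$ is within $O(M^{-3})$ of a real point. Hence $\mathrm{Im}(\eps^{-1}B)=O(M^{-2})$, and $(\varphi,y,x,w)\in\cD_{1/2}$. So $f$ is holomorphic on this neighbourhood, with $|f|\le2^{-m}$.

\emph{Step 3: the tori.} By~\eqref{eq:hess} and A3, the Hessian of $h^1(y,\eps K)$ in $(y,K)$ is bounded, and its determinant has modulus at least $\eps^2/(2\Lambda)$. Also $\operatorname{diam}\mathcal A\le M$. So each quantity in Theorem~\ref{thm:BC}, other than the size of $f$, is bounded by fixed powers of $M$ in the direction required. Since $2^{-m}$ decays faster than every power of $M$, that theorem applies. The complement of the tori in $\mathcal A\times\T^{n+1}$ has measure at most $M^{C(n,b)}2^{-m/2}$.

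Let $c=\min(c_2/2,1/8)$. By Lemmas~\ref{lem:avg} and~\ref{lem:morse}(3), $\mathcal B$ is covered by the images of $\mathcal A\times\T^{n+1}$ and of the core $\{|y|\le c_2\rho,\ J<M^{-b-1}\}$. The core has measure $O(M^{-b-1})$. This proves the measure estimate. The tori lie in $\Psi(\cD_{1/2})\subset\cD_1$.

\emph{Step 4: time averages.} In the coordinates of~\eqref{eq:model}, each motion on these tori has $y,x=O(\rho)$ and $\dot\varphi=\omega+O(\rho)$. Normalize $\sup|A|=1$, and let $\bar A$ be the mean of $A(\cdot,0,0)$. By A2 there is a function $\chi(\varphi)$, with bounded derivatives, such that $\omega\cdot\chi_\varphi=A(\varphi,0,0)-\bar A$. Along the motion,
\[
A=\bar A+\frac{\dd}{\dd t}\chi(\varphi(t))+O(\rho),
\]
and the middle term averages to $0$.
\end{proof}

\section{Gases with Soft Walls}\label{sec:gas}

This section returns to the function $U$ of~\eqref{eq:U}.

\subsection{Monotonicity}

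\begin{lemma}\label{lem:mono}
For all $I,\ell>0$, one has $E_{II}>0$ and $\bar F_I>0$.
\end{lemma}

\begin{proof}
Put $c=\ell/2$ and $F=-V'$. For $0<u<c$, define
\begin{gather*}
\cV(u)=V(c+u)+V(c-u)-2V(c),\\
A(u)=F(c-u)-F(c),\qquad B(u)=F(c)-F(c+u).
\end{gather*}
Then $\cV'=A+B$. By H1, $F$ is decreasing and strictly convex. So $A>B>0$, the ratio $A/u$ increases, and the ratio $B/u$ decreases. Hence $(A-B)/(A+B)$ is positive and increasing.

Let $\Theta=\sqrt{\cV}/\cV'$. Since $V''''>0$, one has $\cV'''>0$. Now
\[
(\Theta^2)'=\frac{\cV'^2-2\cV\cV''}{\cV'^3},\qquad(\cV'^2-2\cV\cV'')'=-2\cV\cV'''<0,
\]
and $\cV'^2-2\cV\cV''$ vanishes at $0$. Therefore $\Theta'<0$.

Let $e=E-2V(c)$. For a function $k(u)$, put
\[
[k](e)=\int_0^1k\big(\cV^{-1}(et)\big)\frac{\dd t}{\sqrt{t(1-t)}}.
\]
The substitution $\cV=et$ shows that the period is $2\sqrt2\,[\Theta]$. By the symmetry of the well, it also gives
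\[
\bar F=F(c)+\frac{[(A-B)\Theta]}{2[\Theta]},\qquad\text{where }(A-B)\Theta=\sqrt{\cV}\,\frac{A-B}{A+B}.
\]
The function $[\Theta]$ has negative derivative in $e$, so the frequency $E_I$ has positive derivative. The function $[(A-B)\Theta]$ is positive and increasing. So $\bar F$ has positive derivative in $e$, and hence in $I$.
\end{proof}

\subsection{The high-temperature limit}

\begin{lemma}\label{lem:limit}
As $\lambda\to\infty$, $\lambda^{-2}E(\lambda I,\ell)\to\pi^2I^2/(2\ell^2)$ with all derivatives, locally uniformly on $(0,\infty)^2$.
\end{lemma}

\begin{proof}
Let $\Pi(x)=V(x)+V(\ell-x)$, and let $x_E$ be the left turning point. Then
\[
I(E,\ell)=\frac{2\sqrt{2E}}{\pi}\int_{x_E}^{\ell/2}\sqrt{1-\Pi(x)/E}\;\dd x .
\]
Let $e$ and $\ell$ range over small complex discs with positive centres, and put $E=\lambda^2e$. By H2, as $x\to0$ in a sector about the positive axis,
\[
\Pi=v(0)x^{-a}(1+o(1)),\qquad x\Pi'/\Pi=-a+o(1),
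\]
uniformly in $\ell$. So for large $\lambda$ the turning point continues holomorphically in $(e,\ell)$, stays in the sector, and tends to $0$.

Fix a small $x_0>0$. Integrate outward along the ray through $x_E$ as far as $|x|=x_0$, and then to $\ell/2$ along a path on which $\Pi$ is uniformly bounded. On the ray $|\Pi|$ is strictly decreasing. Thus $|\Pi/E|<1$ on the whole path after $x_E$, and the principal square root is holomorphic there and bounded by $\sqrt2$. It tends to $1$ uniformly outside each neighbourhood of $0$.

It follows that $\lambda^{-1}I(\lambda^2e,\ell)$ is holomorphic on the discs and converges uniformly to $\ell\sqrt{2e}/\pi$. Cauchy's estimates and the inverse function theorem finish the proof.
\end{proof}

\begin{proposition}\label{prop:nondeg}
The set $\Sigma=\{U_X=0\}$ is a connected real-analytic hypersurface, and almost every stable equilibrium is non-degenerate. Almost every $I$ admits a stable equilibrium. The values of $T_-/T_+$ at stable equilibria are dense in $(0,\infty)$.
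\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:mono} and~\ref{lem:limit}, $I\mapsto\bar F(I,\ell)$ is an analytic diffeomorphism of $(0,\infty)$ onto $(-V'(\ell/2),\infty)$. Replace each longitudinal action $I_i$ by the coordinate $\bar F_i=\bar F(I_i,\ell_i)$. By~\eqref{eq:means}, $\Sigma$ is then given by
\[
\sum_{\rm left}\bar F_i=\sum_{\rm right}\bar F_i,\qquad\bar F_i>-V'(\ell_i(X)/2).
\]
This is an analytic hypersurface, and its slices $X=\text{const}$ are convex. To join two of its points, move each within its slice to the same large forces and the same transverse actions, and then vary $X$. So $\Sigma$ is connected.

By Remark~\ref{rem:poly}, a suitable power of $U_{XX}$ times $\Delta\det\bar G_{II}$ extends to an analytic function on $\Sigma$. So the first assertion follows once a single non-degenerate stable equilibrium is found.

Replacing $U$ by $\lambda^{-2}U(\lambda I,X)$ replaces $h$ by $\lambda^{-2}h(\lambda I,\lambda J)$. This leaves the Hessian of $h$ unchanged at corresponding points. Stable non-degenerate equilibria persist under $C^4$-small perturbations. By Lemma~\ref{lem:limit}, it therefore suffices to find one for
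\[
U^\infty=\frac{z_-^2}{X^2}+\frac{z_+^2}{(1-X)^2}+\sum_{\rm transverse}\frac{\pi^2I_i^2}{2\ell_i^2}.
\]
Here $z_\pm$ is $\pi/\sqrt2$ times the euclidean length of the vector of longitudinal actions in the corresponding chamber.

The transverse actions contribute a positive definite block to the Hessian, and may be ignored. Then $\bar G=(z_-^{2/3}+z_+^{2/3})^3$, and $h$ depends on the actions only through $z_\pm$. The directions tangent to the spheres $z_\pm=\text{const}$ contribute another block, which is positive definite because $\partial\bar G/\partial z_\pm>0$.

For the remaining block, put $z_\pm=t\pm z$. At $z=0$ one has
\[
X_*=\tfrac12,\qquad U^\infty_{XX}=192t^2,\qquad U^\infty_{XXX}=0,\qquad U^\infty_{XXXX}=15360t^2 .
\]
By~\eqref{eq:coeffs} and the symmetry $z\mapsto-z$,
\[
\bar G=8t^2-\tfrac83z^2+O(z^4),\qquad\alpha=8\sqrt3\,t+O(z^2),\qquad\beta=10+O(z^2).
\]
So the Hessian of $h$ in $(t,z,J)$ at $z=J=0$ is
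\[
\begin{pmatrix}16&0&8\sqrt3\\0&-16/3&0\\8\sqrt3&0&10\end{pmatrix}.
\]
Its determinant is $512/3$, and its upper $2\times2$ block is invertible. This equilibrium is non-degenerate.

For each $I$, $U(I,X)\to\infty$ as $X\to0$ or $1$, so $U(I,\cdot)$ has a minimum. The function $U_{XX}$ is not identically zero on $\Sigma$. Its zero set is thus null in $\Sigma$, and projects to a null set of actions. This proves the second assertion.

Finally, given $T_\pm>0$, choose $X$ with $N_-T_-/X=N_+T_+/(1-X)$, and put $I_i=\ell_i\sqrt{T_\pm}/\pi$ in the two chambers. This is a stable equilibrium of $U^\infty$ with temperatures $T_\pm$. By Lemma~\ref{lem:limit} and~\eqref{eq:means}, $U$ has stable equilibria whose temperature ratios tend to $T_-/T_+$.
\end{proof}

\subsection{Ideal gases}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
The branch $X_*$ is analytic and parameterizes an open subset of $\Sigma$. By Proposition~\ref{prop:nondeg}, $\Delta\ne0$ and $\det\bar G_{II}\ne0$ at almost every $I\in D$. The frequency $\omega=U_I(I,X_*(I))$ equals $\bar G_I(I)$, which is a local diffeomorphism near such a point. So $\omega$ is Diophantine with exponent $n$ for almost every $I\in D$.

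Consequently there are a constant $\Lambda$ and a compact set $D'\subset D$, of relative measure at least $1-\delta/2$, with the following property. For each $I^\circ\in D'$, the hamiltonian~\eqref{eq:lifted} satisfies A1--A3 with
\[
y=I-I^\circ,\qquad x=X-X_*(I^\circ),\qquad R=0 .
\]

In the coordinates $(\varphi,I,X,\eps P)$, the set $\cU(r)$ has measure $4(2\pi)^nr^2\operatorname{meas}D$. The part with $I\notin D'$ has relative measure at most $\delta/2$.

Let $r_1=(\log M)^{-4n-5}$, and choose an $r_1$-dense subset of $D'$ with $O(r_1^{-n})$ points. Each state in $\cU(r)$ with $I\in D'$ has
\[
|y|,|x|,|w|=O(r_1+\eps)=o(\rho)
\]
with respect to one of these points. So it lies in the corresponding box $\mathcal B$.

Apply Theorem~\ref{thm:main} to each box, with $2b+1$ in place of $b$. The exceptional sets have total measure $O(r_1^{-n}M^{-2b-1})=o(r^2)$. For large $M$, their relative measure in $\cU(r)$ is therefore at most $\delta/2$.

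On the tori, $I$ and $X$ vary by $O(\rho)$, and $\eps P=w-\eps S=O(\rho)$. The last part of Theorem~\ref{thm:main}, with $A=p_i^2$, gives the temperatures up to $O(\rho)$. Since $\rho=o(1/\log M)$, the theorem follows.
\end{proof}

\subsection{Interacting gases}

\begin{proof}[Proof of Theorem~\ref{thm:inter}]
As in the previous proof, almost every stable equilibrium $(I^\circ,X^\circ)$ is non-degenerate and has a frequency $\omega$ that is Diophantine with exponent $n$. Fix such an equilibrium, and let $H^\eta=U+\eta\widetilde W$. The plan is to put~\eqref{eq:lifted} into the form~\eqref{eq:model} by changes of variable that are $O(\eta)$-close to the identity.

By Lemma~\ref{lem:mono}, $U_{II}$ is positive definite. Apply Theorem~\ref{thm:kol} with $y=I-I^\circ$ and parameters $(X-X^\circ,\eta)$. It gives symplectic maps $\Phi_{X,\eta}$ such that
\[
H^\eta(\Phi_{X,\eta}(\varphi,y),X)=e(X,\eta)+\omega\cdot y+O(|y|^2).
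\]
Let $\mathcal F(X,\eta)$ be the mean over $\varphi$ of $(\partial_XH^\eta)(\Phi_{X,\eta}(\varphi,0),X)$. It is analytic in $(X,\eta)$.

When $\eta=0$ the actions are conserved. The torus $\Phi_{X,0}(\T^n\times\{0\})$ is then $\{I=I(X)\}$, where $U_I(I(X),X)=\omega$. Hence $\mathcal F(X,0)=U_X(I(X),X)$. This vanishes at $X^\circ$, and there
\[
\mathcal F_X=U_{XX}-U_{XI}U_{II}^{-1}U_{IX}=\frac{U_{XX}\det\bar G_{II}}{\det U_{II}}\ne0 .
\]
The second equality comes from computing the Hessian determinant of $U$ by Schur complements in two ways. So there is an analytic $X_\eta=X^\circ+O(\eta)$ with $\mathcal F(X_\eta,\eta)=0$.

Put $x=X-X_\eta$, and change the gas variables by the single map $\Phi_{X_\eta,\eta}$, which does not depend on $x$. Then
\[
H^\eta=e+\omega\cdot y+x\,f_1(\varphi)+O\big((|y|+|x|)^2\big),\qquad\int_{\T^n}f_1=0 .
\]
Next remove the dependence on $\varphi$ from the terms of degree $k=1,2,3,4$ in $(y,x)$, in that order. At stage $k$, use the time-one map of the function $\chi_k(\varphi,y,x)$, homogeneous of degree $k$ in $(y,x)$, for which $\omega\cdot\partial_\varphi\chi_k$ is the oscillating part of the term of degree $k$.

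For $k=1$, $\chi_1$ is $x$ times a function of $\varphi$. Its time-one map shifts $y$ by a multiple of $x$, preserves degrees, and cancels $xf_1$. For $k\ge2$, the time-one map leaves the terms of lower degree unchanged and replaces the term of degree $k$ by its mean.

Each of these maps fixes $x$, acts on $(\varphi,y)$ independently of $w$ and $\eps$, and adds to $w$ the product of $\eps$ and a function of $(\varphi,y,x)$. The result therefore has the form~\eqref{eq:model}, with a quartic polynomial $U^\eta$ in place of $U$. Moreover, $U^\eta_y(0)=\omega$ and $U^\eta_x(0)=0$.

All of these constructions are analytic in $\eta$ on a fixed complex domain. For $\eta=0$ the maps are the identity, and $U^0$ is the Taylor polynomial of $U$. By Remark~\ref{rem:poly}, A1--A3 hold with a single $\Lambda$ for all small $|\eta|$.

Theorem~\ref{thm:main}, with $b=1$, now gives tori that cover all but a vanishing fraction of $\mathcal B$, for all $M$ beyond a threshold independent of $\eta$. On them, $I$, $X$, $\eps P$ and the temperatures are within $O(|\eta|+\rho)$ of $I^\circ$, $X^\circ$, $0$ and $T_\pm(I^\circ,X^\circ)$ respectively.
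\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
By Proposition~\ref{prop:nondeg}, the stable equilibria with $|T_-/T_+-\theta|<\delta/2$ form a non-empty open subset of $\Sigma$. Theorem~\ref{thm:inter} applies to almost all of them, which proves the first claim.

For the second, take $\theta=2$ and $\delta=1/2$. By Fubini's theorem, the tori have positive microcanonical measure in a positive-measure set of energy levels. These levels are compact, and the microcanonical measure is invariant under permutations of the $p_i$. Ergodicity would therefore force the two temperatures to agree almost everywhere on them.
\end{proof}

\section{KAM Theory}\label{sec:kam}

The proper degeneracy of the piston appears in \S\ref{sec:heavy} as a Hessian determinant of size $1/M$. Since the remainder there is smaller than every power of $M$, any KAM theorem whose constants are polynomial in the data suffices.

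The following is \cite[Theorem 1]{BC}, with Diophantine exponent equal to the number of degrees of freedom. The parameter $\lambda$ of that paper has been eliminated by its bound $\lambda\le2\,\nu!/\mu$.

\begin{theorem}[Biasco \& Chierchia]\label{thm:BC}
Let $\nu\ge2$, let $\mathcal A\subset\R^\nu$ be bounded, and let $r_0>0$ and $0<s\le1$. Let $h(p)$ and $f(p,q)$ be real-analytic. Suppose they are holomorphic for $p$ in the complex $r_0$-neighbourhood of $\mathcal A$ and $q$ in the complex $s$-neighbourhood of $\T^\nu$. Taking suprema over this domain, put
\[
L=\sup\|h_{pp}\|,\qquad\mu=L^{-\nu}\inf_{\mathcal A}|\det h_{pp}|,\qquad\epsilon=\frac{\sup|f|}{Lr_0^2}.
\]
There are $c,C>0$, depending only on $\nu$, such that if $\mu>0$ and $\epsilon\le c\mu^8s^{4\nu+4}$, then the following holds. The hamiltonian $h+f$ has a family of invariant Lagrangian tori with Diophantine linear flow, lying over the real $r_0$-neighbourhood of $\mathcal A$. The complement of their union in $\mathcal A\times\T^\nu$ has measure at most
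\[
C\,(r_0+\operatorname{diam}\mathcal A)^\nu\,\mu^{-\nu-5}\,s^{-3\nu-3}\sqrt\epsilon .
\]
\end{theorem}

The second result is Kolmogorov's theorem~\cite{Kol} with analytic dependence on parameters; see also \cite[Theorem A and addenda (iv), (vi)]{CK}.

\begin{theorem}[Kolmogorov]\label{thm:kol}
Let $H_\xi(\varphi,y)$ be real-analytic in $(\varphi,y,\xi)$ near $\T^n\times\{0\}\times\{0\}$. Suppose that $H_0=h(y)$, that $\omega=h_y(0)$ is Diophantine, and that $\det h_{yy}(0)\ne0$. Then for small $\xi$ there are symplectic maps $\Phi_\xi$, defined on a fixed neighbourhood of $\T^n\times\{0\}$ and jointly real-analytic in $(\varphi,y,\xi)$, such that $\Phi_0$ is the identity and
\[
H_\xi\circ\Phi_\xi=e(\xi)+\omega\cdot y+O(|y|^2).
\]
\end{theorem}

\section{Conclusions}

With soft analytic walls and a fixed number of particles, a heavy piston does not in general bring two gases to a common temperature. For ideal gases near mechanical equilibrium, the conservation of the actions that averaging gives for times $O(\sqrt M)$ holds for all time, with probability tending to $1$. Three natural cases are not covered.

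\subsubsection*{1. Hard walls}
The threshold $M_0$ depends on $V$, and the proof says nothing about elastic collisions with the piston. In that model the function $S$ of Proposition~\ref{prop:lift} is discontinuous in the angles. Is the hard-wall piston ergodic for typical $M$?

\subsubsection*{2. Large oscillations}
Theorem~\ref{thm:ideal} allows an amplitude as large as a negative power of $\log M$. At a fixed amplitude, the piston carries the gas through fixed resonances, and I expect most of these tori to be absent. Do the temperatures then equalize, and at what rate?

\subsubsection*{3. Many particles}
The kinetic predictions of~\cite{GPL} concern a limit with infinitely many particles, whereas $n$ is fixed here. How fast may $n$ grow with $M$ before the conclusion of Theorem~\ref{thm:ideal} fails?

\end{document}
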